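\documentclass[]{amsart}

\newcommand{\crr}{\mathcal{R}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[]{Which states on a C$^*$-algebra are maximally unitarily mixed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximally unitarily mixed states on an arbitrary unital C$^*$-algebra $A$. They are the states $\tau+\sigma$, where $\tau$ and $\sigma$ are positive, $\tau$ is tracial, and $\sigma$ has the following property: for each ideal $J$ and each $\varepsilon>0$ there is an ideal $I$ such that $I+J=A$, $A/I$ has no tracial states and $\|\sigma|(I\cap J)\|<\varepsilon$. Consequently these states form a convex set, which answers a question of Archbold, Robert and Tikuisis. All minimal unitarily invariant weak* compact convex subsets of the dual of $A$ are classified. For separable $A$ the property of $\sigma$ means that $\sigma$ is an integral of states of simple traceless quotients of $A$, and we determine exactly when the set of maximally unitarily mixed states is weak* closed. An example shows that the last two results need separability.
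\end{abstract}

\maketitle

\section{Introduction}

For a bounded linear functional $\omega$ on a C$^*$-algebra $A$ let $D(\omega)$ be the weak* closed convex hull of the functionals $x\mapsto\omega(u^*xu)$, where $u\in A$ is unitary. Following Uhlmann, one calls $\omega$ {\em maximally unitarily mixed} if $\omega\in D(\rho)$ for every $\rho\in D(\omega)$, so that any further mixing of $\omega$ can be undone. Equivalently, $D(\omega)$ is minimal among the non-empty unitarily invariant weak* compact convex sets. By Zorn's lemma each set $D(\omega)$ contains such functionals. The set of all maximally unitarily mixed states is denoted by $S_\infty(A)$; for the background we refer to \cite{AU}.

Tracial states belong to $S_\infty(A)$, and by the theorem of Haagerup and Zsid\'o \cite{HZ} so do all states of simple traceless quotients of $A$. Alberti's theorem \cite{A} identifies $S_\infty(A)$, for a von Neumann algebra $A$, with the weak* closed convex hull of these two families. The problem of describing $S_\infty(A)$ for a general C$^*$-algebra was posed by Archbold, Robert and Tikuisis \cite{ART}. They showed that Alberti's description gives in general only the weak* closure of $S_\infty(A)$, and that $S_\infty(A)$ need not be closed. They obtained more precise results for algebras with the Dixmier property and for algebras with Hausdorff primitive spectrum, but in general even the question whether $S_\infty(A)$ is convex was left open. Here we describe $S_\infty(A)$ for every $A$ and show that it is convex.

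Our starting point is the work of Magajna \cite{M} on a larger class of operations, the maps $x\mapsto\sum_{i=1}^na_i^*xa_i$ with $a_i\in A$ and $\sum a_i^*a_i=1$. He proved that a state $\rho$ can be approximately reached from a state $\omega$ by such maps if and only if
\begin{equation}\label{mag}
\|\rho|J\|\leq\|\omega|J\|\ \ \mbox{for all ideals $J$ of $A$.}
\end{equation}
The idea is to separate $\rho$ from the reachable states by a positive element $h$, to move $h$ to its central carrier in the bidual, and to build this carrier from the central projections of ideals. With unitaries alone the second step is usually impossible. In Section 2 we show that it is possible when no part of an element of $A$ has finite range on the central support of $\omega$. On the other hand, where such a part exists in the properly infinite summand of the bidual, unitary mixing can push some of the mass of $\omega$ out of an ideal, and by (\ref{mag}) this loss is irreversible. So the non-tracial part of a maximally unitarily mixed state is governed by the norms of its restrictions to ideals. The separate treatment of the finite and the properly infinite summand is familiar from work on the Dixmier property \cite{HZ}, \cite{O}, \cite{ART1}, and our arguments in the infinite summand are related to Halpern's theory of the essential central range \cite{H}.

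In Section 3 we prove the main result, Theorem \ref{main}. A state is maximally unitarily mixed if and only if it is the sum of a positive trace and a positive functional whose mass on each ideal $J$ is almost entirely carried by a traceless quotient of $A$ onto which $J$ maps. This condition is stable under addition, so $S_\infty(A)$ is convex. Moreover, $D(\omega_1+\omega_2)=D(\omega_1)+D(\omega_2)$ for $\omega_1,\omega_2\in S_\infty(A)$. Non-unital algebras are covered by Remark \ref{nonunital}.

In Section 4 we remove the assumption of positivity and give complete invariants for the minimal sets $D(\omega)$ in the whole dual of $A$. Separable algebras are the subject of Section 5. For them Alberti's description becomes correct once the closed convex hull is replaced by the set of integrals, and the weak* closedness of $S_\infty(A)$ can be read off from the primitive quotients of $A$. Both statements fail for a suitable non-separable algebra, which explains the form of the condition in Theorem \ref{main}.

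{\em Unless we say otherwise, $A$ is a unital C$^*$-algebra. Ideals are closed and two-sided, and may be equal to $A$. An algebra is called traceless if it has no tracial states; this includes the zero algebra. From now on ``maximally mixed'' stands for ``maximally unitarily mixed''.}

\section{The case when unitary mixing is governed by ideals}

Let $A^{\sharp}$ be the dual of $A$, $S(A)$ the set of states and $T(A)$ the set of tracial states. Functionals on $A$ are identified with normal functionals on the von Neumann algebra $\crr=A^{\sharp\sharp}$. For $c$ in the center $\cz$ of $\crr$ we write $c\omega$ for $x\mapsto\omega(cx)$. Let $f$ be the largest finite projection in $\cz$, so that $\tau=f\tau$ for every tracial $\tau\in A^{\sharp}$. We use the standard theory of von Neumann algebras as presented in \cite{KR}.

For an ideal $J$ let $p_J\in\cz$ be the strong limit of an increasing approximate unit $(e_k)$ of $J$. Then $p_{I\cap J}=p_Ip_J$, $p_{I+J}=p_I\vee p_J$, and for positive $\omega$
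$$\|\omega|J\|=\omega(p_J)=\sup_k\omega(e_k).$$
For positive $\omega$ set
$$E(\omega)=\{\rho\in A^{\sharp}_+:\ \rho(1)=\omega(1),\ \rho(p_J)\leq\omega(p_J)\ \mbox{for all ideals}\ J\}.$$
By \cite[3.4]{M} this is the set of reachable functionals mentioned in the Introduction. It is convex, weak* compact and unitarily invariant, hence $D(\omega)\subseteq E(\omega)$.

For $h\in A_+$ and $t\geq0$ let $q_t(h)\in\crr$ be the range projection of $(h-t)_+$ and $p_t(h)$ its central carrier. Thus $p_t(h)=p_J$, where $J$ is the ideal generated by $(h-t)_+$. For each $\rho\in E(\omega)$ we have
\begin{equation}\label{upper}
\rho(h)=\int_0^\infty\rho(q_t(h))\,dt\leq\int_0^\infty\rho(p_t(h))\,dt\leq\int_0^\infty\omega(p_t(h))\,dt.
\end{equation}

The first lemma collects some routine facts (compare \cite{ART}).

\begin{lemma}\label{basic}
Let $\omega\in A^{\sharp}$.

(i) For each isometry $w\in\crr$ the functional $x\mapsto\omega(w^*xw)$ is in $D(\omega)$.

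(ii) $D(\omega)=D(z\omega)+D(z^{\perp}\omega)$ for each projection $z\in\cz$.

(iii) $D(f\omega)$ contains a tracial functional.
\end{lemma}

\begin{proof}
(i) For unitary $w$ this follows from the strong density of the unitary group of $A$ in that of $\crr$. For an isometry $w$ put $r_k=w^k(1-ww^*)w^{*k}$ ($k\geq0$) and $r=1-\sum_kr_k$. The elements
$$u_n=w(r+r_0+\ldots+r_{n-1})+w^{*n}r_n+\sum_{k>n}r_k$$
are unitary and converge strongly to $w$, so $\omega(u_n^*xu_n)\to\omega(w^*xw)$ for all $x\in A$.

(ii) The right side is compact, convex and invariant and contains $\omega$, hence it contains $D(\omega)$. Applying (i) to the unitaries $zu+z^{\perp}v$, we see that $D(\omega)$ contains the sum of the unitary orbits of $z\omega$ and $z^{\perp}\omega$. So it also contains the sum of their closed convex hulls.

(iii) Let $\Gamma$ be the center-valued trace on $f\crr$. Given $x_1,\ldots,x_n\in A$, repeated application of the Dixmier approximation theorem gives a convex combination of inner automorphisms of $f\crr$ which maps each $fx_i$ as close as we wish to $\Gamma(fx_i)$. By (i) the tracial functional $x\mapsto\omega(\Gamma(fx))$ is therefore in $D(f\omega)$.
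\end{proof}

Let us call a positive functional $\omega$ {\em essential} if $\omega(z)=0$ whenever $z\in\cz$ is a projection and $h\in A_+$ is such that $z\leq p_0(h)$ and $zq_0(h)$ is finite. Taking $h=1$ we see that this implies $\omega(f)=0$. The following theorem adapts the argument of \cite[3.3, 3.4]{M} to unitary mixing.

\begin{theorem}\label{ess}
If $\omega$ is essential, then $D(\omega)=E(\omega)$ and
\begin{equation}\label{support}
\max_{\rho\in D(\omega)}\rho(h)=\int_0^\infty\omega(p_t(h))\,dt\ \ \ (h\in A_+).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\omega\ne0$. Let $s$ be the support projection of $\omega$ and $c$ its central carrier. Since $\omega(f)=0$, $c$ is properly infinite. Fix $h\in A_+$ and write $q_t=q_t(h)$, $p_t=p_t(h)$. If $z\leq cp_t$ is a central projection and $zq_t$ is finite, then $\omega(z)=0$ by the hypothesis applied to $(h-t)_+$, hence $z=0$. Thus each $cq_t$ is properly infinite or zero.

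Given $\varepsilon>0$, choose $n\geq1$ with $n\varepsilon\geq\|h\|$. Put $r_0=z_0=c$, and $r_k=cq_{k\varepsilon}$, $z_k=cp_{k\varepsilon}$ for $k=1,\ldots,n$. Then $z_k$ is the central carrier of $r_k$ and $c=z_0\geq z_1\geq\ldots\geq z_n=0$. Set
$$q=\sum_{k=0}^{n-1}(z_k-z_{k+1})r_k\ \ \mbox{and}\ \ g=\sum_{k=0}^{n-1}k\varepsilon(z_k-z_{k+1})=\varepsilon\sum_{k=1}^{n-1}z_k.$$
The projection $q$ is properly infinite with central carrier $c$, and $qhq\geq gq$. Since $\omega(p_t)$ decreases with $t$,
\begin{equation}\label{riemann}
\omega(g)\geq\int_\varepsilon^\infty\omega(p_t)\,dt\geq\int_0^\infty\omega(p_t)\,dt-\varepsilon\omega(1).
\end{equation}

Write $q=q'+q''$ with $q'\sim q''\sim q$. The projection $s$ is countably decomposable, so $s\sim s'$ for some $s'\leq q'$ by \cite[6.3.4]{KR}. Further, $1-s'\geq1-q+q''\sim1$, hence $1-s$ is equivalent to a subprojection of $1-s'$. The sum of the two corresponding partial isometries is an isometry $w\in\crr$ with $ws=qws$. Therefore
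$$\omega(w^*hw)=\omega(sw^*qhqws)\geq\omega(gsw^*qws)=\omega(gs)=\omega(g).$$
By Lemma \ref{basic}(i) and (\ref{riemann}) this proves the inequality $\geq$ in (\ref{support}). The reverse inequality follows from (\ref{upper}).

If there were a functional $\rho\in E(\omega)\setminus D(\omega)$, the Hahn-Banach theorem would give a hermitian $h\in A$ with $\rho(h)>\max_{\theta\in D(\omega)}\theta(h)$. All these functionals agree at $1$, so we could take $h$ to be positive. This contradicts (\ref{upper}) and (\ref{support}).
\end{proof}

Next we show that on the properly infinite summand a functional which is not essential can be mixed irreversibly.

\begin{lemma}\label{escape}
Let $\omega$ be a positive functional with $\omega(f)=0$. If $\|\rho|J\|=\|\omega|J\|$ for all $\rho\in D(\omega)$ and all ideals $J$, then $\omega$ is essential.
\end{lemma}

\begin{proof}
Suppose that $h\in A_+$ and that $z\leq p_0(h)$ is a central projection such that $zq_0(h)$ is finite and $\omega(z)>0$. Let $J$ be the ideal generated by $h$, so that $z\leq p_J$. Replacing $z$ by $zf^{\perp}$, we may assume that $z\crr$ is properly infinite. This algebra contains a finite projection with central carrier $z$, hence it has a faithful normal semifinite trace $\Tr$. As $zq_0(h)$ is finite, $z$ is a sum of central projections $z_\alpha$ with $\Tr(z_\alpha q_0(h))<\infty$. Some $z_\alpha$ satisfies $\omega(z_\alpha)>0$, so we may assume that $\Tr(zq_0(h))<\infty$.

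Choose a sequence of elements $w_n\in z\crr$ with $w_n^*w_n=z$ and mutually orthogonal ranges. If $x=ahb$, where $a,b\in A$, then the bounded sequence $y_n=w_n^*x^*xw_n$ satisfies
$$\sum_n\Tr(y_n)=\sum_n\Tr(xw_nw_n^*x^*)\leq\Tr(zxx^*)<\infty.$$
Since $\Tr$ is faithful and weak* lower semicontinuous, $0$ is the only weak* cluster point of $(y_n)$. Hence $|\omega(w_n^*xw_n)|^2\leq\omega(z)\omega(y_n)\to0$. Such elements $x$ span a dense subspace of $J$, so $\omega(w_n^*xw_n)\to0$ for all $x\in J$.

By Lemma \ref{basic}(i), applied to the isometries $w_n+z^{\perp}$, the functionals
$$x\mapsto\omega(w_n^*xw_n)+\omega(z^{\perp}x)$$
are in $D(\omega)$. Any of their weak* cluster points $\rho$ agrees with $z^{\perp}\omega$ on $J$. Thus $\|\rho|J\|=\omega(p_J)-\omega(z)<\|\omega|J\|$, contrary to the hypothesis.
\end{proof}

\section{Maximally unitarily mixed states}

Consider the following condition on a positive functional $\sigma$ on $A$:

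\smallskip
\noindent(B)\ \ For each ideal $J$ and each $\varepsilon>0$ there exists an ideal $I$ such that
\begin{equation}\label{compl}
I+J=A,\ \ \ A/I\ \mbox{is traceless},
\end{equation}
and $\|\sigma|(I\cap J)\|<\varepsilon$.

\smallskip
Note that $I+J=A$ implies $p_I^{\perp}\leq p_J$, hence
\begin{equation}\label{diff}
\|\sigma|(I\cap J)\|=\sigma(p_J)-\sigma(p_I^{\perp}).
\end{equation}
So (B) is a form of inner regularity. It holds if $\sigma$ annihilates a maximal ideal $M$ with traceless quotient: take $I=A$ if $J\subseteq M$, and $I=M$ otherwise.

\begin{lemma}\label{B}
(i) If two ideals $I_1$ and $I_2$ satisfy (\ref{compl}) for the same $J$, then so does $I_1\cap I_2$. The positive functionals satisfying (B) form a convex cone, which contains every positive functional dominated by one of its elements.

(ii) If $\sigma$ satisfies (B), then $\sigma$ is essential and
\begin{equation}\label{class}
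D(\sigma)=\{\rho\in A^{\sharp}_+:\ \|\rho|J\|=\|\sigma|J\|\ \mbox{for all ideals}\ J\}.
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $(I_1\cap I_2)+J\supseteq(I_1+J)(I_2+J)=A$. If $\tau\in T(A)$, then $p_{I_j}^{\perp}\tau$ is a positive tracial functional annihilating $I_j$, so it is zero ($j=1,2$). Hence $\tau(p_{I_1}p_{I_2})=1$, which shows that $A/(I_1\cap I_2)$ is traceless. The stability of (B) under sums now follows from
$$\|(\sigma_1+\sigma_2)|(I_1\cap I_2\cap J)\|\leq\|\sigma_1|(I_1\cap J)\|+\|\sigma_2|(I_2\cap J)\|.$$
The remaining assertions are clear.

(ii) Suppose that $z\leq p_0(h)$ is a central projection such that $zq_0(h)$ is finite and $\sigma(z)>0$. Apply (B) to the ideal $J$ generated by $h$ and to $\varepsilon=\sigma(z)$. Since $\sigma(zp_I)\leq\sigma(p_Jp_I)<\sigma(z)$, the projection $z'=zp_I^{\perp}$ is non-zero. The coset of $h$ generates the unital algebra $A/I$ as an ideal, so $z'=\sum_{i=1}^nz'a_ihb_i$ for some $a_i,b_i\in A$. The range projection of each summand is equivalent to a subprojection of $zq_0(h)$. Thus $z'$ is the supremum of finitely many finite projections, hence finite. A tracial state on $z'\crr$, composed with the unital homomorphism $A/I\to z'\crr$, contradicts (\ref{compl}). So $\sigma$ is essential.

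By Theorem \ref{ess} we have $D(\sigma)=E(\sigma)$, and this set contains the right side of (\ref{class}). Conversely, let $\rho\in E(\sigma)$, and let $J$, $\varepsilon$ and $I$ be as in (B). Then by (\ref{diff})
\begin{equation}\label{rigid}
\sigma(p_J)\geq\rho(p_J)\geq\rho(p_I^{\perp})\geq\sigma(p_I^{\perp})>\sigma(p_J)-\varepsilon.
\end{equation}
Since $\varepsilon$ is arbitrary, $\rho(p_J)=\sigma(p_J)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
A positive functional $\omega$ on a C$^*$-algebra $A$ is maximally mixed if and only if $\omega=\tau+\sigma$, where $\tau$ is a positive tracial functional and $\sigma$ is a positive functional satisfying (B). In this case $\tau=f\omega$ and
\begin{equation}\label{orbit}
D(\omega)=\{\tau+\rho:\ \rho\in A^{\sharp}_+,\ \|\rho|J\|=\|\sigma|J\|\ \mbox{for all ideals}\ J\}.
\end{equation}
\end{theorem}

\begin{proof}
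Let $\omega=\tau+\sigma$ be of the stated form. By Lemma \ref{B} $\sigma$ is essential, so $f\sigma=0$ and $\tau=f\omega$. Since $\tau$ is tracial, $D(\omega)=\tau+D(\sigma)$, and (\ref{orbit}) follows from (\ref{class}). Condition (B) depends only on the norms of restrictions to ideals, so each $\rho$ occurring in (\ref{orbit}) satisfies it. Applying (\ref{orbit}) to $\tau+\rho$, we get $D(\tau+\rho)=D(\omega)$. Hence $\omega$ is maximally mixed.

Conversely, let $\omega$ be maximally mixed. The pairs $(\tau,\rho)$, where $\rho\in D(\omega)$, $\tau$ is tracial and $0\leq\tau\leq\rho$, form a non-empty weak* compact set. Choose a pair for which $\tau(1)$ is maximal. Since $\omega\in D(\rho)=\tau+D(\rho-\tau)$, the functional $\sigma:=\omega-\tau$ is positive. The set $D(\sigma)=D(\omega)-\tau$ is minimal, and by the choice of $\tau$
\begin{equation}\label{notrace}
\mbox{no element of $D(\sigma)$ dominates a non-zero positive tracial functional.}
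\end{equation}
By Lemma \ref{basic}(ii) and (iii) some element of $D(\sigma)$ dominates a positive tracial functional of norm $\sigma(f)$, hence $\sigma(f)=0$. If $\theta\in D(\sigma)$, then by minimality both $\theta\in E(\sigma)$ and $\sigma\in E(\theta)$, so that
\begin{equation}\label{const}
\theta(p_J)=\sigma(p_J)\ \ \mbox{for all $\theta\in D(\sigma)$ and all ideals $J$.}
\end{equation}
By Lemma \ref{escape} $\sigma$ is essential, and therefore (\ref{support}) holds for $\sigma$. To verify (B), fix an ideal $J$ and $\varepsilon>0$. We will meet the two requirements in (\ref{compl}) one at a time.

Let $(e_k)$ be an increasing approximate unit of $J$. By (\ref{const}) the continuous functions $\theta\mapsto\theta(e_k)$ increase on the compact set $D(\sigma)$ to the constant $\sigma(p_J)$. By Dini's theorem the convergence is uniform. So by (\ref{support}) there is a $k$ such that $h:=1-e_k$ satisfies
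$$\int_0^1\sigma(p_t(h))\,dt=\max_{\theta\in D(\sigma)}\theta(h)<\sigma(p_J^{\perp})+\frac{\varepsilon}{4}.$$
Since $hp_J^{\perp}=p_J^{\perp}$, we have $p_t(h)\geq p_J^{\perp}$ for $t<1$. Consequently
$$\frac12\sigma(p_{1/2}(h)p_J)\leq\int_0^1\sigma(p_t(h)p_J)\,dt<\frac{\varepsilon}{4}.$$
Let $I_1$ be the ideal generated by $(h-\frac12)_+$. This element is equal to $\frac12$ modulo $J$, thus
\begin{equation}\label{I1}
I_1+J=A\ \ \mbox{and}\ \ \sigma(p_{I_1}p_J)<\varepsilon/2.
\end{equation}

Next we find an ideal $I_2$ such that
\begin{equation}\label{I2}
A/I_2\ \mbox{is traceless and}\ \ \sigma(p_{I_2})<\varepsilon/2.
\end{equation}
If $T(A)=\emptyset$, take $I_2=0$. Otherwise the weak* closed convex set $\frac{\varepsilon}{4}T(A)+A^{\sharp}_+$ is disjoint from $D(\sigma)$ by (\ref{notrace}). By the Hahn-Banach theorem there is a hermitian $a\in A$ such that
$$\max_{\theta\in D(\sigma)}\theta(a)<\frac{\varepsilon}{4}\min_{\tau'\in T(A)}\tau'(a)+\inf_{\varphi\in A^{\sharp}_+}\varphi(a).$$
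The last infimum is finite, hence $a\geq0$ and the infimum is $0$. The minimum over $T(A)$ is then strictly positive, and we normalize $a$ so that it is $1$. Let $I_2$ be the ideal generated by $(a-\frac12)_+$. A state annihilating $I_2$ takes at $a$ a value at most $\frac12$, so it is not tracial. Moreover, by (\ref{support}),
$$\frac12\sigma(p_{I_2})\leq\int_0^\infty\sigma(p_t(a))\,dt<\frac{\varepsilon}{4}.$$
This proves (\ref{I2}).

Finally, by (\ref{I1}) and (\ref{I2}) the ideal $I=I_1+I_2$ satisfies (\ref{compl}) and $\sigma(p_Ip_J)\leq\sigma(p_{I_1}p_J)+\sigma(p_{I_2})<\varepsilon$.
\end{proof}

The question of convexity from \cite{ART} is answered by the following corollary.

\begin{co}\label{convex}
If $\omega_1$ and $\omega_2$ are maximally mixed positive functionals on a C$^*$-algebra $A$, then $\omega_1+\omega_2$ is maximally mixed and
$$D(\omega_1+\omega_2)=D(\omega_1)+D(\omega_2).$$
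In particular $S_\infty(A)$ is convex.
\end{co}

\begin{proof}
The sum is maximally mixed by Theorem \ref{main} and Lemma \ref{B}(i). The inclusion $\subseteq$ holds for any two functionals, since the right side is compact, convex and invariant. The reverse inclusion follows from (\ref{orbit}), because $\rho\mapsto\|\rho|J\|$ is additive on positive functionals.
\end{proof}

\begin{re}\label{nonunital}
If $A$ has no unit, define $D(\omega)$ by means of the unitaries of the unitization $\tilde A$, and call $\omega$ maximally mixed if $D(\omega)$ is minimal. Let $\tilde\omega$ be the canonical extension of $\omega$ to $\tilde A\subseteq A^{\sharp\sharp}$. All elements of $D(\tilde\omega)$ agree at $1$, so restriction to $A$ is an equivariant affine homeomorphism of $D(\tilde\omega)$ onto $D(\omega)$. Thus $\omega$ is maximally mixed if and only if $\tilde\omega$ is, and Theorem \ref{main} applies to $\tilde\omega$. Since $\omega\mapsto\tilde\omega$ is linear and positive, Corollary \ref{convex} holds also for non-unital algebras.
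\end{re}

\begin{re}
The states $\omega$ which are maximal for the coarser mixing of \cite{M} are those for which $\rho(p_J)=\omega(p_J)$ for all $\rho\in E(\omega)$ and all $J$. They were characterized in \cite{M} for von Neumann algebras. On any unital C$^*$-algebra they are characterized by condition (B) with the requirement that $A/I$ be traceless omitted. Sufficiency is shown by (\ref{rigid}). For necessity, note that $\int_0^\infty p_t(h)\,dt$ is the central carrier of $h$, so by the proof of \cite[3.4]{M} formula (\ref{support}) holds for every state $\omega$ if $D(\omega)$ is replaced by $E(\omega)$. The proof of (\ref{I1}) then applies with $E(\omega)$ in place of $D(\sigma)$.
\end{re}

\section{The case of general functionals}

Let $\cz_0\subseteq\cz$ be the von Neumann algebra generated by the projections $p_J$. Their linear span is a unital $*$-algebra, hence weak* dense in $\cz_0$. So, if $\sigma$ satisfies (B), we can write (\ref{class}) as
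\begin{equation}\label{class0}
D(\sigma)=\{\rho\in A^{\sharp}_+:\ \rho|\cz_0=\sigma|\cz_0\}.
\end{equation}
Multiplication by an element of $\cz_0$ is in general not weak* continuous on $A^{\sharp}$, so we need a lemma.

\begin{lemma}\label{mult}
Let $\sigma$ be a positive functional satisfying (B).

(i) For each $c\in\cz_0$ the map $\rho\mapsto c\rho$ is weak* continuous on $D(\sigma)$.

(ii) If $\rho$ is an extreme point of $D(\sigma)$ and $0\leq\theta\leq\rho$, then $\theta=c\rho$ for some $c\in\cz_0$.
\end{lemma}

\begin{proof}
(i) Let $(e_k)$ be an increasing approximate unit of an ideal $J$. For $\rho\in D(\sigma)$ and $x\in A$ the Cauchy-Schwarz inequality gives
$$|\rho(p_Jx)-\rho(e_kx)|^2\leq(\sigma(p_J)-\rho(e_k))\,\sigma(1)\|x\|^2.$$
By Dini's theorem the right side tends to $0$ uniformly in $\rho$. This proves (i) for $c=p_J$, hence for each linear combination $c'$ of such projections. For a general $c\in\cz_0$ we have by (\ref{class0})
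$$\|c\rho-c'\rho\|^2\leq\rho(|c-c'|^2)\rho(1)=\sigma(|c-c'|^2)\sigma(1).$$
The last expression does not depend on $\rho$, and by the Kaplansky density theorem it can be made arbitrarily small.

(ii) By the Radon-Nikodym theorem there is $c\in\cz_0$ with $0\leq c\leq1$ such that $\delta:=\theta-c\rho$ vanishes on $\cz_0$. Since $-\rho\leq\delta\leq\rho$, both $\rho+\delta$ and $\rho-\delta$ are in $D(\sigma)$ by (\ref{class0}). Hence $\delta=0$.
\end{proof}

\begin{theorem}\label{general}
A functional $\omega\in A^{\sharp}$ is maximally mixed if and only if
$$\omega=\tau+v\sigma,$$
where $\tau\in A^{\sharp}$ is tracial, $\sigma$ is a positive functional satisfying (B) and $v\in\cz_0$ is unitary. In this case $D(\omega)=\tau+vD(\sigma)$. Two maximally mixed functionals $\omega_1$ and $\omega_2$ satisfy $D(\omega_1)=D(\omega_2)$ if and only if $f\omega_1=f\omega_2$ and $\omega_1|\cz_0=\omega_2|\cz_0$.
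\end{theorem}

\begin{proof}
By Lemma \ref{mult}(i) the map $\rho\mapsto\tau+v\rho$ is a continuous equivariant affine injection on $D(\sigma)$. Since $D(\sigma)$ is minimal, so is its image, which therefore equals $D(\tau+v\sigma)$. Thus $\tau+v\sigma$ is maximally mixed. All elements of $D(\tau+v\sigma)$ are of the same form, so for the converse it suffices to show that every set $D(\omega)$ contains a functional of this form.

We will use the following observation twice. Let $\omega=\sum_{j=0}^3i^j\varphi_j$, where the $\varphi_j$ are positive, and let $\varphi'\in D(\sum_j\varphi_j)$. Then there are positive functionals $\varphi_j'$ such that
\begin{equation}\label{sim}
\sum_j\varphi_j'=\varphi'\ \ \mbox{and}\ \ \omega':=\sum_ji^j\varphi_j'\in D(\omega).
\end{equation}
Indeed, take a net $(\Phi_k)$ of convex combinations of inner automorphisms with $\sum_j\varphi_j\circ\Phi_k\to\varphi'$, and pass to a subnet along which each $\varphi_j\circ\Phi_k$ converges.

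First choose $\varphi'$ to be maximally mixed. By Theorem \ref{main} $\sigma:=f^{\perp}\varphi'=\sum_jf^{\perp}\varphi_j'$ satisfies (B). Now apply the observation to $f^{\perp}\omega'=\sum_ji^jf^{\perp}\varphi_j'$ and to an extreme point $\rho$ of $D(\sigma)$. The four positive functionals obtained are dominated by $\rho$, so by Lemma \ref{mult}(ii) $D(f^{\perp}\omega')$ contains $c\rho$ for some $c\in\cz_0$. By Lemma \ref{basic}(iii) $D(f\omega')$ contains a tracial functional $\tau$. Hence $\tau+c\rho\in D(\omega')\subseteq D(\omega)$ by Lemma \ref{basic}(ii) and (\ref{sim}). Write $c=v|c|$ with $v\in\cz_0$ unitary. Since $|c|\rho\leq\|c\|\rho$ satisfies (B) by Lemma \ref{B}(i), $\tau+c\rho$ has the required form.

Finally, all elements of $\tau+vD(\sigma)$ have the finite part $\tau$, and by (\ref{class0}) they agree on $\cz_0$. Conversely, suppose that $\omega_j=\tau_j+v_j\sigma_j$ ($j=1,2$) have the same finite part and agree on $\cz_0$. Then $\tau_1=\tau_2$ and $(v_1\sigma_1)|\cz_0=(v_2\sigma_2)|\cz_0$. By the uniqueness of the polar decomposition, $\sigma_1|\cz_0=\sigma_2|\cz_0$ and $v_1=v_2$ on the support of this restriction. Hence $\omega_2=\tau_1+v_1\sigma_2\in D(\omega_1)$, and $D(\omega_2)=D(\omega_1)$ by minimality.
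\end{proof}

\section{The case of separable C$^*$-algebras}

Let $\check A$ be the primitive spectrum of $A$, and $U_J=\{P\in\check A:\, J\not\subseteq P\}$ the open set corresponding to an ideal $J$. Denote by $X\subseteq\check A$ the set of all maximal ideals with traceless quotient. Let $\kappa:P(A)\to\check A$ be the continuous surjection which assigns to a pure state the kernel of its GNS representation. For a pure state $\theta$ the number $\theta(p_J)$ is $1$ if $\kappa(\theta)\in U_J$, and $0$ otherwise.

If $A$ is separable, then $P(A)$ is a Polish space, and by Choquet's theorem each positive functional is of the form $\sigma=\int_{P(A)}\theta\,d\nu(\theta)$ for a finite positive Borel measure $\nu$. Applying the monotone convergence theorem to a sequential approximate unit of $J$, we see that the image $\mu_\sigma$ of $\nu$ under $\kappa$ satisfies
\begin{equation}\label{measure}
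\mu_\sigma(U_J)=\|\sigma|J\|\ \ \mbox{for all ideals}\ J.
\end{equation}
A finite Borel measure is determined by its values on open sets, so $\mu_\sigma$ does not depend on the choice of $\nu$. (Such measures on $\check A$ were studied by Effros \cite{E}.)

\begin{lemma}\label{borel}
If $A$ is separable, then $X$ is a Borel subset of $\check A$, and a positive functional $\sigma$ satisfies (B) if and only if $\mu_\sigma(\check A\setminus X)=0$.
\end{lemma}

\begin{proof}
Choose a countable base of $\check A$ which is closed under finite unions and contains $\emptyset$ and $\check A$, and let $\mathcal I$ be the corresponding family of ideals. Each ideal $I$ is the closure of the directed union of those $I'\in\mathcal I$ which it contains. If $I$ satisfies (\ref{compl}), then so does every sufficiently large such $I'$. Indeed, $I'+J$ eventually contains an invertible element, and the compact sets $\{\tau\in T(A):\, \tau(I')=0\}$ decrease and have empty intersection.

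For an ideal $J$ let $Y_J$ be the set of all $P\in\check A$ such that $P+J=A$ and $A/P$ is traceless. It is contained in $U_J$ and is the union of the closed sets $\check A\setminus U_I$ over all $I$ satisfying (\ref{compl}). By the previous paragraph countably many of these sets suffice, and by Lemma \ref{B}(i) their family is closed under finite unions. So $Y_J$ is a Borel set, and by (\ref{diff}) and (\ref{measure}) condition (B) says that $\mu_\sigma(U_J\setminus Y_J)=0$ for all $J$. It remains to observe that
$$\check A\setminus X=\bigcup_J(U_J\setminus Y_J)=\bigcup_{J\in\mathcal I}(U_J\setminus Y_J).$$
To see this, note first that $X\cap U_J\subseteq Y_J$ for every $J$. If $A/P$ has a tracial state, then $P\in U_A\setminus Y_A$. If $P$ is properly contained in a maximal ideal $M$, then some $J\in\mathcal I$ is contained in $M$ but not in $P$, and then $P\in U_J\setminus Y_J$.
\end{proof}

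\begin{theorem}\label{sep}
A state $\omega$ on a separable C$^*$-algebra $A$ is maximally mixed if and only if
$$\omega=\tau+\int\theta\,d\nu(\theta),$$
where $\tau$ is a positive tracial functional and $\nu$ is a positive Borel measure on the set of pure states that factor through simple traceless quotients of $A$. The minimal unitarily invariant weak* compact convex subsets of $S(A)$ correspond bijectively to the pairs $(\tau,\mu)$, where $\tau$ is a positive tracial functional, $\mu$ is a positive Borel measure on $X$ and $\tau(1)+\mu(X)=1$. The set corresponding to $(\tau,\mu)$ is $\{\tau+\rho:\, \rho\in A^{\sharp}_+,\ \mu_\rho=\mu\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, Lemma \ref{borel} and (\ref{measure}), it only remains to show that each finite positive Borel measure $\mu$ on $X$ is of the form $\mu_\sigma$. The Borel space $\check A$ is standard \cite{E}, so by the Jankov-von Neumann theorem \cite[18.1]{K} the Borel surjection $\kappa$ has a universally measurable section. If $\nu$ is the image of $\mu$ under this section, then $\sigma=\int\theta\,d\nu(\theta)$ satisfies $\mu_\sigma=\mu$.
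\end{proof}

We turn to the question when $S_\infty(A)$ is closed, that is, when Alberti's description holds in its original form. Let $K$ be the intersection of all ideals in $X$ (with $K=A$ if $X=\emptyset$), and regard $S(A/K)$ as a subset of $S(A)$.

\begin{theorem}\label{closed}
If $S_\infty(A)$ is weak* closed, then each primitive quotient of $A/K$ is either one-dimensional or simple and traceless. For separable $A$ this condition is also sufficient, and then $S_\infty(A)$ is the convex hull of $T(A)\cup S(A/K)$.
\end{theorem}

\begin{proof}
Let $C$ be the convex hull of $T(A)\cup S(A/K)$, which is weak* compact. A proper ideal with traceless quotient is contained in an element of $X$, so only $I=A$ satisfies (\ref{compl}) for $J=K$. Hence functionals satisfying (B) annihilate $K$, and $S_\infty(A)\subseteq C$ by Theorem \ref{main}. Since $A/K$ embeds into $\prod_{M\in X}A/M$, the convex hull of $\bigcup_{M\in X}S(A/M)$ is weak* dense in $S(A/K)$, and it is contained in $S_\infty(A)$. By Corollary \ref{convex} the closure of $S_\infty(A)$ is therefore $C$. (This recovers the description of the closure in \cite{ART}.)

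Suppose that $S_\infty(A)$ is closed. Let $P\supseteq K$ be primitive and $\theta$ a pure state with $\kappa(\theta)=P$. Then $\theta$ is maximally mixed. Being pure, it is by Theorem \ref{main} either tracial or satisfies (B). In the first case $A/P$ is one-dimensional. In the second case let $J$ be any ideal not contained in $P$. Condition (B) with $\varepsilon=1$ gives an ideal $I$ satisfying (\ref{compl}) and $I\cap J\subseteq P$. Since $P$ is prime, $I\subseteq P$. Thus $A/P$ is traceless and $P+J=A$ for every such $J$, so $P\in X$.

Now let $A$ be separable and satisfy the condition, and let $\omega\in S(A/K)$. Let $L$ be the ideal generated by all commutators in $A$. Then $p_L^{\perp}\omega$ is tracial. By (\ref{measure}) the measure associated with $p_L\omega$ is concentrated on $U_L\setminus U_K$, and this set is contained in $X$ by the hypothesis. So $\omega$ is maximally mixed by Lemma \ref{borel} and Theorem \ref{main}. By Corollary \ref{convex} we conclude that $S_\infty(A)=C$.
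\end{proof}

Separability cannot be omitted from Theorem \ref{sep} or from the second part of Theorem \ref{closed}.

\begin{ex}
We construct a C$^*$-algebra all of whose primitive quotients are $\mathbb C$ or the Cuntz algebra $\mathcal O_2$, and an integral of pure states of the quotients $\mathcal O_2$ which is not maximally mixed.

Let $s_1,s_2$ be the generating isometries of $\mathcal O_2$. For $n\geq1$ put
$$r_n=s_1^ns_1^{*n},\ \ \ w_n=1-r_n+s_1^ns_2s_1^{*n},\ \ \ \iota_n(b)=w_nbw_n^*\ \ (b\in\mathcal O_2).$$
Then $w_n$ is an isometry with range projection $1-r_{n+1}$. So $\iota_n$ is an isometric endomorphism which fixes the corner $(1-r_n)\mathcal O_2(1-r_n)$ pointwise, $\iota_m\iota_n=\iota_n$ for $m>n$, and
\begin{equation}\label{far}
\|1-\iota_n(b)\|\geq1\ \ \ (b\in\mathcal O_2).
\end{equation}
For distinct points $x,y$ of the Cantor set $\Delta=\{0,1\}^{\mathbb N}$ let $n(x,y)\geq1$ be the first coordinate in which they differ. Let $J$ be the C$^*$-algebra of all bounded functions $a:\Delta\to\mathcal O_2$ such that
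\begin{equation}\label{field}
\lim_{y\to x,\ y\ne x}\|a(y)-\iota_{n(x,y)}(a(x))\|=0\ \ \mbox{for each}\ x\in\Delta.
\end{equation}
By (\ref{far}) the constant function $1$ is not in $J$. Set $A=J+\mathbb C1$.

The algebra $J$ is a $C(\Delta)$-module, and $x\mapsto\|a(x)\|$ is continuous for each $a\in J$. Hence each irreducible representation of $J$ factors through the evaluation at a point of $\Delta$. These evaluations map onto $\mathcal O_2$. Indeed, given $x$ and $b$, the function defined by $a(x)=b$ and $a(y)=\iota_{n(x,y)}(b)$ ($y\ne x$) is locally constant away from $x$, and satisfies (\ref{field}) since $\iota_m\iota_n=\iota_n$ for $m>n$. Thus the primitive quotients of $A$ are $A/J=\mathbb C$ and the images $\mathcal O_2$ of the evaluations. In particular $K=0$, so $S_\infty(A)$ is weak* dense in $S(A)$ by the proof of Theorem \ref{closed}.

Let $\varphi$ be a pure state on $\mathcal O_2$ with $\varphi(r_1)=0$. Since $(1-r_1)w_n=1-r_1$, we have $\varphi\circ\iota_n=\varphi$, so the function $x\mapsto\varphi(a(x))$ is continuous for each $a\in A$. For a non-atomic Borel probability measure $\lambda$ on $\Delta$ set
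$$\omega(a)=\int_\Delta\varphi(a(x))\,d\lambda(x)\ \ \ (a\in A).$$
The constant functions with values in $(1-r_1)\mathcal O_2(1-r_1)$ form a copy of $\mathcal O_2$ in $J$. Its unit $e$ satisfies $\omega(e)=1$, while every positive tracial functional vanishes at $e$. So $\omega$ dominates no non-zero positive tracial functional.

Let $I$ be any ideal with $I+J=A$, and choose $a\in J$ with $1-a\in I$. By (\ref{far}) and (\ref{field}) the set $F=\{x\in\Delta:\, a(x)=1\}$ has no accumulation points, hence it is finite. Each irreducible representation of $A$ which annihilates $I$ factors through the evaluation at a point of $F$. Therefore $ge\in I\cap J$ for every $g\in C(\Delta)$ vanishing on $F$. Since $\omega(ge)=\int g\,d\lambda$ and $\lambda(F)=0$, it follows that $\|\omega|(I\cap J)\|=1$. So $\omega$ does not satisfy (B). By Theorem \ref{main} $\omega$ is not maximally mixed, and $S_\infty(A)$ is not weak* closed.
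\end{ex}

\end{document}
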